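\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\def\p#1{{\bP^{#1}}}

\title[Rank two aCM bundles in degree $7$]{A short classification of rank two aCM bundles\\ on the del Pezzo threefold of degree $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
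We give a short, self--contained proof of the classification, due to Casnati, Filip and Malaspina, of the indecomposable aCM bundles of rank $2$ on the blow--up of $\p3$ at a point.
\end{abstract}

\maketitle

\section{Introduction}
Let $X\subseteq\p N$ be a smooth projective variety of dimension $n$, with hyperplane class $h$, over an algebraically closed field of characteristic $0$. A vector bundle $\cE$ on $X$ is {\sl arithmetically Cohen--Macaulay} (aCM) if $h^i\big(X,\cE(th)\big)=0$ for $0<i<n$ and $t\in\bZ$. It is {\sl initialized} if $\cE$ has non--zero sections and $\cE(-h)$ has none. Every bundle has exactly one initialized twist. An initialized aCM bundle of rank $r$ with $r\deg(X)$ independent sections is called {\sl Ulrich}.

By a theorem of G. Horrocks, aCM bundles on $\p N$ are sums of line bundles (see \cite{OSS}). Few other varieties carry only finitely many indecomposable aCM bundles up to twist (see \cite{EH}), and most aCM varieties carry families of arbitrarily large dimension (see \cite{FPL}). Complete lists are therefore sought in low rank.

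Such lists are known in rank $2$ for {\sl del Pezzo threefolds}, i.e. threefolds with $\omega_X\cong\cO_X(-2h)$. E. Arrondo and L. Costa treated the degrees $3,4,5$ in \cite{AC}. For degree $8$ see \cite{Ca}, and for degree $6$ see \cite{CFaM1}, \cite{CFaM2}. The threefold $F\subseteq\p8$ of degree $7$ was dealt with by G. Casnati, M. Filip and F. Malaspina in \cite{CFM}, and their theorem is the subject of this paper.

The threefold $F$ is the blow--up $\sigma\colon F\to\p3$ of a point $P$, and the projection from $P$ is a $\p1$--bundle $\pi\colon F\to\p2$. If $\xi$ and $f$ are the classes of $\sigma^*\cO_{\p3}(1)$ and $\pi^*\cO_{\p2}(1)$, then $h=\xi+f$.

\medbreak
\noindent
{\bf Theorem A} (Casnati--Filip--Malaspina){\bf .}
{\it Let $\cE$ be an indecomposable, initialized, aCM bundle of rank $2$ on $F$, with Chern classes $c_1,c_2$. A general section of $\cE$ vanishes on a scheme $Z$ of pure codimension $2$, and the possibilities are the following.
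\begin{enumerate}
\item $(c_1,c_2)=(0,f^2)$ and $Z$ is a line. Here $\cE\cong\pi^*\cF$, for a bundle $\cF$ on $\p2$ with $c_1(\cF)=0$, $c_2(\cF)=1$ which is an extension of the ideal of a point by $\cO_{\p2}$.
\item $(c_1,c_2)=(0,\xi^2-f^2)$ and $Z$ is a line. There is a non--split sequence
$$
0\longrightarrow\cO_F(f-\xi)\longrightarrow\cE\longrightarrow\cO_F(\xi-f)\longrightarrow0,
$$
and no twist of $\cE$ by a line bundle is a pull--back via $\sigma$ or $\pi$.
\item $(c_1,c_2)=(f,f^2)$ and $Z$ is a line. Here $\cE\cong(\pi^*\Omega^1_{\p2})(2f)$.
\item $(c_1,c_2)=(2\xi+f,2\xi^2+f^2)$ and $Z$ is a smooth rational quintic. Here $\cE\cong(\pi^*\Omega^1_{\p2})(\xi+2f)$.
\item $(c_1,c_2)=(2h,3\xi^2+3f^2)$ and $Z\subseteq\p8$ is an elliptic normal curve. Here $\cE\cong(\pi^*\cF)(h)$, for a stable bundle $\cF$ on $\p2$ with $c_1(\cF)=0$, $c_2(\cF)=2$.
\item $(c_1,c_2)=(2h,4\xi^2+f^2)$ and $Z\subseteq\p8$ is an elliptic normal curve. Here $\cE\cong(\sigma^*\cG)(h)$, for a null--correlation bundle $\cG$ on $\p3$.
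\end{enumerate}
Conversely, all the bundles so described are indecomposable, initialized and aCM.}
\medbreak

The second result of \cite{CFM} follows from this in a few lines.

\medbreak
\noindent
{\bf Theorem B} (Casnati--Filip--Malaspina){\bf .}
{\it The bundles in cases (1) and (2) are strictly $\mu$--semistable. Those in cases (5) and (6) are $\mu$--stable, and in either case they form a smooth, irreducible, rational moduli space of dimension $5$.}
\medbreak

The proof in \cite{CFM} works with a general section of the initialized bundle. Its main difficulty is that this section might vanish on a divisor $D$. The authors list the possible $D$, prove that $c_1-D$ is effective by computing in the Picard lattice of a hyperplane section, and go through two tables containing $23$ numerical cases. They then identify the remaining bundles by means of the Hartshorne--Serre correspondence and, in case (6), of Beilinson's spectral sequence.

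We know of no other proof of Theorem A. The closest later works are \cite{CCGM} and \cite{BM}, which bear on cases (5) and (6). The former gives monads for instanton bundles on $F$ and characterizes those whose second Chern class is a multiple of $f^2$. The latter gives resolutions of Ulrich bundles of any rank on a class of scrolls containing $F$, and determines which twisted pull--backs from $\p2$ are Ulrich. Both use exceptional collections.

The proof below needs no tables, no Hartshorne--Serre correspondence and no Beilinson theorem, and it uses no result of \cite{CFM}. The saving comes from two choices. First, instead of initializing the bundle, we twist and dualize it until $0\le c_1h^2\le7$. Second, we prefer a section which {\sl does} vanish on a divisor, because this lowers the degree of the quotient. One inequality (Lemma \ref{lBound}) then produces a line as zero locus. If neither the bundle nor its dual has a section, we show directly that it is trivial on the fibres of $\pi$ or on those of $\sigma$.

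Several ingredients are borrowed. The dimension count in Lemma \ref{lPencil} was used on curves by K. Paranjape and S. Ramanan in \cite{PR}. The sheaf $\cR$ in Proposition \ref{pPi} is the usual tool for studying jumping lines (see \cite{Ba}, \cite{OSS}), and Lemma \ref{lDescent} is standard (for blow--ups see \cite{Is}). From \cite{CFM} we keep the use of hyperplane sections, duality and regularity, the idea of taking a section of $\cE(\xi-f)$ in case (2), the restriction to the exceptional plane in case (6), and the description of the elliptic curves.

In Section \ref{sFacts} we fix the notation. Section \ref{sLines} deals with the bundles associated to lines, and Section \ref{sUlrich} with Ulrich bundles. Theorems A and B are deduced in Section \ref{sProof}. Our general references are \cite{Ha} and \cite{IP}.

\section{Some facts on $F$ and its aCM bundles}
\label{sFacts}
Let $\Pi:=\sigma^{-1}(P)\cong\p2$ and let $e:=\xi-f$ be its class. The classes $\xi$, $f$, $e$ restrict on $\Pi$ to $\cO_\Pi$, $\cO_\Pi(1)$, $\cO_\Pi(-1)$. The Chow ring of $F$ is $\bZ[\xi,f]/(f^3,\xi^2-\xi f)$, and $\xi^3=\xi f^2=1$. The {\sl degree} of a divisor $A$ is $\deg(A):=Ah^2$, so that
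$$
\deg(a\xi+bf)=4a+3b.
$$
For a bundle we set $\deg(\cE):=\deg(c_1(\cE))$.

We have $F\cong\bP(\cO_{\p2}\oplus\cO_{\p2}(1))$ with tautological class $\xi$. Hence, by \cite{Ha}, Exercise III.8.4, each bundle $\cF$ on $\p2$ satisfies
\begin{equation}
\label{eLeray}
h^1\big(F,(\pi^*\cF)(a\xi)\big)=\sum_{j=0}^{a}h^1\big(\p2,\cF(j)\big)+\sum_{j=1}^{-a-1}h^0\big(\p2,\cF(-j)\big),
\end{equation}
where empty sums are zero. In particular
\begin{equation}
\label{eH1}
h^1\big(F,\cO_F(a\xi+bf)\big)\ne0\quad\Longleftrightarrow\quad a\le-2\ \text{ and }\ b\ge1.
\end{equation}

\begin{lemma}
\label{lLines}
A line $L\subseteq F$ is either a fibre of $\pi$, of class $f^2$, or a line in $\Pi$, of class $\xi^2-f^2$. Its normal bundle has degree $0$.
\end{lemma}
\begin{proof}
The integers $fL$ and $\xi L$ are non--negative with sum $1$, so $L$ is contracted by $\pi$ or by $\sigma$. By adjunction $\deg(\cN_{L\vert F})=2hL-2=0$.
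\end{proof}

Notice that $a\xi+bf$ has degree $a$ on the fibres of $\pi$ and degree $b$ on the lines in $\Pi$.

\begin{lemma}
\label{lDescent}
Let $\cV$ be a vector bundle on $F$. If $\cV$ is trivial on every fibre of $\pi$, it is the pull--back of a bundle on $\p2$. If $\cV$ is trivial on $\Pi$, it is the pull--back of a bundle on $\p3$.
\end{lemma}
\begin{proof}
In the first case $\pi_*\cV$ is locally free and $\pi^*\pi_*\cV\cong\cV$, by cohomology and base change.

In the second case the kernel of $\cV\vert_{(n+1)\Pi}\to\cV\vert_{n\Pi}$ is a sum of copies of $\cO_\Pi(n)$, so it has no $H^1$. By the theorem on formal functions (\cite{Ha}, Theorem III.11.1), the map $(\sigma_*\cV)_P\to H^0\big(\Pi,\cV\vert_\Pi\big)$ is then surjective. Thus a frame of $\cV\vert_\Pi$ extends to a frame over $\sigma^{-1}(U)$ for some neighbourhood $U$ of $P$. Hence $\sigma_*\cV$ is locally free and $\sigma^*\sigma_*\cV\cong\cV$.
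\end{proof}

From now on $S$ is a general hyperplane section of $F$, and $C$ is a general hyperplane section of $S$. Then $\omega_S\cong\cO_S(-h)$ and $C$ is an elliptic curve.

Let $\cE$ be an aCM bundle on $F$. By Serre duality $\cE^\vee$ is aCM as well. The restriction sequence gives $h^1\big(S,\cE\vert_S(th)\big)=0$ for all $t$. It follows that the sections of $\cE\vert_C$ lift first to $S$ and then to $F$, so Riemann--Roch on $C$ yields
\begin{equation}
\label{eSections}
h^0\big(F,\cE\big)\ge\deg(\cE).
\end{equation}

Suppose that $\cE$ has rank $2$, and let $s$ be a non--zero section. We denote by $D\ge0$ the divisorial part of its zero scheme and set $M:=c_1(\cE)-D$. The induced section of $\cE(-D)$ vanishes on a scheme $Z$, which is either empty or a locally complete intersection curve of class $c_2(\cE(-D))$ with normal bundle $\cE(-D)\vert_Z$. Its Koszul complex gives
\begin{equation}
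\label{seqKoszul}
0\longrightarrow\cO_F(D)\longrightarrow\cE\longrightarrow\cI_{Z\vert F}(M)\longrightarrow0.
\end{equation}

\section{Lines and aCM bundles of small degree}
\label{sLines}
In this section $\cE$ is an aCM bundle of rank $2$ on $F$, with first Chern class $c_1$ and degree $d$. Given a non--zero section $s$, we use the notation of Sequence \eqref{seqKoszul}.

\begin{lemma}
\label{lBound}
If $\deg(M)\le6$ and $Z\ne\emptyset$, then $D=0$ and $Z$ is a line.
\end{lemma}
\begin{proof}
The scheme $W:=Z\cap S$ is finite of length $\deg(Z)$, and on $S$ we have the Koszul sequence
$$
0\longrightarrow\cO_S(D-h)\longrightarrow\cE\vert_S(-h)\longrightarrow\cI_{W\vert S}(M-h)\longrightarrow0.
$$
The bundle $\cO_S(M-h)$ has negative degree, hence no sections. Moreover $\cE\vert_S(-h)$ has no $H^1$. Therefore
$$
\deg(Z)\le h^1\big(S,\cI_{W\vert S}(M-h)\big)\le h^2\big(S,\cO_S(D-h)\big)=h^0\big(S,\cO_S(-D)\big).
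$$
The last number is $1$ if $D=0$, and $0$ otherwise. Since $Z$ has no embedded or isolated points, $\deg(Z)=1$ means that it is a line.
\end{proof}

\begin{lemma}
\label{lPencil}
If $4\le d\le7$, then $\cE$ has a non--zero section with $D\ne0$.
\end{lemma}
\begin{proof}
Restricting to $S$ and then to $C$ we obtain
$$
h^0\big(F,\cO_F(c_1)\big)\le h^0\big(F,\cO_F(c_1-h)\big)+h^0\big(S,\cO_S(c_1-h)\big)+h^0\big(C,\cO_C(c_1)\big).
$$
The right--hand side equals $d$ if $d\le6$, and is at most $1+1+7$ if $d=7$. In both cases it is at most $2d-4$. Hence the kernel of
$$
\textstyle\bigwedge^2H^0\big(F,\cE\big)\longrightarrow H^0\big(F,\cO_F(c_1)\big)
$$
has codimension at most $2d-4$. By Inequality \eqref{eSections}, the Grassmannian of $2$--dimensional subspaces of $H^0\big(F,\cE\big)$ has dimension at least $2d-4$. In its Pl\"ucker embedding it therefore meets the projectivized kernel.

We obtain independent sections $s,s'$ with $s\wedge s'=0$. In Sequence \eqref{seqKoszul} for $s$, both are sections of the subsheaf $\cO_F(D)$, so $D\ne0$.
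\end{proof}

\begin{proposition}
\label{pLine}
Let $\cE$ be indecomposable, with $0\le d\le7$ and $h^0\big(F,\cE\big)\ne0$. Then $\cE$ has a section whose zero scheme is a line $Z$. Either $Z$ is a fibre of $\pi$ and $c_1\in\{0,f\}$, or $Z\subseteq\Pi$ and $c_1=0$.
\end{proposition}
\begin{proof}
Choose a non--zero section, taking one with $D\ne0$ if $d\ge4$ (Lemma \ref{lPencil}). Then $\deg(M)\le6$. Write $M=a\xi+bf$.

Suppose that $Z=\emptyset$. Sequence \eqref{seqKoszul} does not split, so $h^1\big(F,\cO_F(D-M)\big)\ne0$. The coefficient of $\xi$ in $D$ is $Df^2\ge0$, hence \eqref{eH1} gives $a\ge2$. Since $4a+3b\le6$, we get $b\le-1$. Now Equality \eqref{eLeray}, the dual of Sequence \eqref{seqKoszul} and the vanishing $h^1\big(F,\cE^\vee\big)=0$ yield
$$
1\le h^0\big(\p2,\cO_{\p2}(-b-1)\big)\le h^1\big(F,\cO_F(-M)\big)\le h^0\big(F,\cO_F(-D)\big).
$$
Thus $D=0$ and $b=-1$. But then $d=4a-3\ge5$, against the choice of the section.

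So $Z\ne\emptyset$. By Lemma \ref{lBound}, $Z$ is a line and $D=0$, whence $d\le3$. Since $\cE\vert_Z\cong\cN_{Z\vert F}$, Lemma \ref{lLines} gives $c_1Z=0$. If $Z$ is a fibre of $\pi$, then $c_1=bf$ with $0\le3b\le3$. If $Z\subseteq\Pi$, then $c_1=a\xi$ with $0\le4a\le3$.
\end{proof}

To identify these bundles we also use the class $\Delta(\cE):=4c_2(\cE)-c_1(\cE)^2$, which does not change under twists by line bundles.

\begin{proposition}
\label{pIdentify}
Under the hypotheses of Proposition \ref{pLine}, $\cE$ is initialized and it is as in case (1), (2) or (3) of Theorem A.
\end{proposition}
\begin{proof}
Let $s$ be a section vanishing on the line $Z$, so that $c_2(\cE)$ is the class of $Z$. Sequence \eqref{seqKoszul} shows that $\cE$ is initialized. It also shows that $s$ spans $H^0\big(F,\cE\big)$ when $c_1=0$.

Let $Z=\pi^{-1}(p)$ and $c_1=bf$, with $b\in\{0,1\}$. The bundle $\cE\vert_Z\cong\cN_{Z\vert F}$ is trivial. On any other fibre $\cE$ is an extension of $\cO_{\p1}$ by $\cO_{\p1}$, so it is trivial there too. By Lemma \ref{lDescent} we have $\cE\cong\pi^*\cF$. The section $s$ descends to a section of $\cF$ with zero scheme $p$, giving
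$$
0\longrightarrow\cO_{\p2}\longrightarrow\cF\longrightarrow\cI_{p\vert\p2}(b)\longrightarrow0.
$$
For $b=0$ this is case (1). For $b=1$ the bundle $\cF$ is generated by three sections, and the kernel of $\cO_{\p2}^{\oplus3}\to\cF$ is $\cO_{\p2}(-1)$. This is the Euler sequence, so $\cF\cong\cT_{\p2}(-1)\cong\Omega^1_{\p2}(2)$. Every non--zero section of this bundle vanishes at one reduced point, and we are in case (3).

Let $Z\subseteq\Pi$ and $c_1=0$. An equation $z$ of $\Pi$ is a section of $\cI_{Z\vert F}(e)$. Since $h^1\big(F,\cO_F(e)\big)=0$, there is a section $s'$ of $\cE(e)$ with $s\wedge s'=z$. The zeros of $s'$ lie on $\Pi$. None of them lies on $Z$, because $z$ would vanish to order two at a common zero of $s$ and $s'$, while $\Pi$ is smooth. On the other hand, each component of the zero locus of $s'$ has dimension at least $1$, so it would meet the line $Z$ inside the plane $\Pi$. Hence $s'$ vanishes nowhere, and we get
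\begin{equation}
\label{seqExt}
0\longrightarrow\cO_F(-e)\longrightarrow\cE\longrightarrow\cO_F(e)\longrightarrow0.
\end{equation}
Finally, $\Delta(\cE)=4\xi^2-4f^2$ is a multiple of neither $\xi^2$ nor $f^2$, so no twist of $\cE$ is a pull--back. This is case (2).
\end{proof}

\section{Ulrich bundles}
\label{sUlrich}
In this section $\cV$ is an indecomposable aCM bundle of rank $2$ on $F$ such that
\begin{equation}
\label{eNoSections}
\deg(\cV)=0,\qquad h^0\big(F,\cV\big)=h^0\big(F,\cV^\vee\big)=0.
\end{equation}
We write $c_2(\cV)=\alpha\xi^2+\beta f^2$, so that $\alpha=c_2(\cV)f$ and $\beta=c_2(\cV)e$.

\begin{lemma}
\label{lUlrich}
The bundle $\cV(h)$ is globally generated and Ulrich. Moreover
$$
c_1(\cV)=0,\qquad 2\alpha+\beta=2,\qquad\chi(\cV(-h))=0,\qquad\chi(\cV(-\xi))=-\alpha.
$$
\end{lemma}
\begin{proof}
By \eqref{eNoSections} and Serre duality, all the cohomology of $\cV$, $\cV(-h)$ and $\cV(-2h)$ vanishes. So $\cV(h)$ is regular in the sense of Castelnuovo--Mumford. Hence it is globally generated and has no higher cohomology (\cite{Mu}, Lecture 14).

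Since $\deg(\cV)=0$, we have $c_1(\cV)=m(3\xi-4f)$ with $m\in\bZ$. The degrees of $\cV(h)$ on the two kinds of lines are $2+3m$ and $2-4m$. Both are non--negative, so $m=0$. For each divisor $A$, Riemann--Roch now reads
$$
\chi(\cV(A))=2\chi(\cO_F(A))-c_2(\cV)(A+h).
$$
Taking $A=0$, $-\xi$, $h$ in turn, we get $2\alpha+\beta=2$, $\chi(\cV(-\xi))=-\alpha$ and $h^0\big(F,\cV(h)\big)=14$.
\end{proof}

\subsection{The case $\alpha\le0$}
Here we restrict $\cV$ to the fibres of $\pi$.

\begin{proposition}
\label{pPi}
If $\alpha\le0$, then $\cV\cong\pi^*\cF$ for a stable bundle $\cF$ on $\p2$ with $c_1(\cF)=0$ and $c_2(\cF)=2$.
\end{proposition}
\begin{proof}
Since $\cV(h)$ is globally generated, on each fibre of $\pi$ the bundle $\cV$ is either trivial or $\cO_{\p1}(1)\oplus\cO_{\p1}(-1)$. Suppose that the latter holds on every fibre. By base change $\pi_*(\cV(-\xi))$ is a line bundle $\cO_{\p2}(n)$, and $\cO_F(\xi+nf)$ is a subbundle of $\cV$ with quotient $\cO_F(-\xi-nf)$. This extension splits by \eqref{eH1}, a contradiction.

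So $\cV$ is trivial on the general fibre, and the torsion--free sheaf $\pi_*(\cV(-h))$ is zero. By base change, the support of $\cR:=R^1\pi_*(\cV(-h))$ consists exactly of the points over which $\cV$ is not trivial. Hence the Hilbert polynomial
$$
\chi(\cR(t))=-\chi(\cV(tf-h))
$$
has degree at most $1$. By Lemma \ref{lUlrich} its values at $t=0,1$ are $0$ and $\alpha$, so it equals $\alpha t$. Since $\alpha\le0$, this forces $\cR=0$ and $\alpha=0$, whence $\beta=2$.

Lemma \ref{lDescent} now gives $\cV\cong\pi^*\cF$ with $c_1(\cF)=0$ and $c_2(\cF)=2$. The bundle $\cF$ has no sections, so it is stable.
\end{proof}

\subsection{The case $\alpha\ge1$}
Here we restrict $\cV$ to $\Pi$. Recall that a {\sl null--correlation bundle} is a vector bundle $\cG$ on $\p3$ which fits into a sequence
\begin{equation}
\label{seqNull}
0\longrightarrow\cO_{\p3}(-1)\longrightarrow\Omega^1_{\p3}(1)\longrightarrow\cG\longrightarrow0.
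\end{equation}

\begin{proposition}
\label{pSigma}
If $\alpha\ge1$, then $c_2(\cV)=\xi^2$ and $\cV\cong\sigma^*\cG$ for a null--correlation bundle $\cG$.
\end{proposition}
\begin{proof}
The bundle $\cV\vert_\Pi$ has Chern classes $0$ and $\beta$, where $\beta=2-2\alpha$ is even and non--positive. We have $\chi(\cV\vert_\Pi)=2-\beta>0$ and $h^2\big(\Pi,\cV\vert_\Pi\big)=h^0\big(\Pi,\cV\vert_\Pi(-3)\big)$, so $\cV\vert_\Pi$ has a non--zero section. Let $m\ge0$ be the largest integer such that $\cV\vert_\Pi(-m)$ has one. Then
$$
0\longrightarrow\cO_\Pi(m)\longrightarrow\cV\vert_\Pi\longrightarrow\cI_{W\vert\Pi}(-m)\longrightarrow0,
$$
with $W$ finite of length $\beta+m^2$. The sheaf $\cI_{W\vert\Pi}(1-m)$ is globally generated, being a quotient of $\cV(h)$. If $m\ge1$, this gives $m=1$, $W=\emptyset$ and $\beta=-1$, whereas $\beta$ is even. So $m=0$, hence $\beta=0$, $W=\emptyset$ and $\cV\vert_\Pi$ is trivial. Thus $\alpha=1$, and Lemma \ref{lDescent} gives $\cV\cong\sigma^*\cG$ with $c_1(\cG)=0$ and $c_2(\cG)=1$.

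It remains to construct Sequence \eqref{seqNull}. Its existence is classical (\cite{OSS}, Lemma II.4.3.2), but here it can be seen directly. The bundles $\cG(t)$ and $\cV(t\xi)$ have the same cohomology. So $\cG$ has no cohomology and $\chi(\cG(-1))=-1$. Moreover $h^3\big(\p3,\cG(-1)\big)=h^0\big(\p3,\cG(-3)\big)=0$. The Euler sequence tensored by $\cG$ then gives
$$
\Hom\big(\Omega^1_{\p3}(1),\cG\big)\cong H^1\big(\p3,\cG(-1)\big)\ne0.
$$

Let $\varphi\colon\Omega^1_{\p3}(1)\to\cG$ be non--zero. If $\varphi$ had rank $1$, it would factor through a subsheaf $\cO_{\p3}(j)\subseteq\cG$, necessarily with $j<0$. This is impossible, because $\cT_{\p3}(j-1)$ has no sections. So $\varphi$ has rank $2$, and its kernel is a reflexive sheaf of rank $1$, say $\cO_{\p3}(n)$. We have $n\le-1$ because $\Omega^1_{\p3}(1)$ has no sections, and $-1-n=c_1(\mathrm{im}\,\varphi)\le c_1(\cG)=0$. Thus $n=-1$.

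If $H$ is the class of a plane, the total Chern class of $\mathrm{im}\,\varphi$ is therefore $(1+H)^{-1}(1-H)^{-1}=1+H^2$. So $\mathrm{im}\,\varphi\subseteq\cG$ have the same Hilbert polynomial, and they coincide.
\end{proof}

\section{Proofs of Theorems A and B}
\label{sProof}

\subsection{The list of bundles}
Let $\cE$ be as in Theorem A. Twisting by $h$ adds $14$ to the degree, and dualizing changes its sign. So some bundle $\cV$ of the form $\cE(th)$ or $\cE^\vee(th)$ satisfies $0\le\deg(\cV)\le7$. It is indecomposable and aCM. If $\deg(\cV)>0$, then $\cV$ has a non--zero section by Inequality \eqref{eSections}. If $\deg(\cV)=0$, we are free to replace $\cV$ with $\cV^\vee$. Thus we may assume that either $h^0\big(F,\cV\big)\ne0$, or $\cV$ satisfies \eqref{eNoSections}.

In the first case Proposition \ref{pIdentify} applies to $\cV$. If $c_1(\cV)=0$, then $\cV$ is self--dual and initialized, so $\cE\cong\cV$ is as in case (1) or (2). Otherwise $\cV\cong(\pi^*\Omega^1_{\p2})(2f)$. Its dual $(\pi^*\Omega^1_{\p2})(f)$ has no sections, while $\cV^\vee(h)\cong\cV(\xi)$ is globally generated. So $\cE$ is either $\cV$, which is case (3), or $\cV(\xi)$. The latter has $c_1=2\xi+f$ and $c_2=2\xi^2+f^2$, which is case (4).

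In the second case $\cV$ is self--dual and $\cV(h)$ is initialized, by Lemma \ref{lUlrich}. So $\cE\cong\cV(h)$, with $c_1=2h$ and $c_2=c_2(\cV)+3\xi^2+f^2$. Propositions \ref{pPi} and \ref{pSigma} give cases (5) and (6).

\subsection{The zero loci}
Cases (1), (2), (3) are covered by Proposition \ref{pIdentify}. In the other cases $\cE$ is globally generated. By Bertini's theorem a general section vanishes on a smooth curve $Z$ of degree $c_2h$, which is $5$ in case (4) and $9$ in cases (5), (6). Consider the Koszul sequence
$$
0\longrightarrow\cO_F(-c_1)\longrightarrow\cE^\vee\longrightarrow\cI_{Z\vert F}\longrightarrow0.
$$
The class $c_1-2h$ is $-f$ or $0$, so $h^2\big(F,\cO_F(-c_1)\big)=h^1\big(F,\cO_F(c_1-2h)\big)=0$. Hence $h^1\big(F,\cI_{Z\vert F}\big)=0$ and $Z$ is connected.

By adjunction $\omega_Z\cong\cO_Z(c_1-2h)$. In case (4) this has degree $-c_2f=-2$, so $Z$ is rational. In cases (5), (6) it is trivial, and the same sequence gives $h^0\big(F,\cI_{Z\vert F}(h)\big)=h^0\big(F,\cE(-h)\big)=0$. So $Z$ is an elliptic curve of degree $9$ spanning $\p8$, i.e. an elliptic normal curve.

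\subsection{The converse}
The bundles on $\p2$ and $\p3$ which occur in Theorem A are classical (see \cite{OSS}). Non--split sequences \eqref{seqExt} exist because $h^1\big(F,\cO_F(-2e)\big)=3$ by Equality \eqref{eLeray}.

Up to twists by $h$, the list is closed under duality. So, to prove that its members are aCM, it suffices to check that $H^1$ vanishes for all their twists. In case (2) this follows from \eqref{eH1}.

For a bundle $\pi^*\cF$, Equality \eqref{eLeray} reduces the check to
$$
h^0\big(\p2,\cF(-1)\big)=0,\qquad h^1\big(\p2,\cF(j)\big)=0\quad\text{for } j\ge0.
$$
This is clear for the extension in case (1), and for $\Omega^1_{\p2}(2)$ and $\Omega^1_{\p2}(1)$, which give cases (3) and (4). In case (5), stability and Serre duality give $h^0\big(\p2,\cF\big)=h^2\big(\p2,\cF\big)=h^2\big(\p2,\cF(-1)\big)=0$. As $\chi(\cF)=0$, we also have $h^1\big(\p2,\cF\big)=0$. So $\cF(1)$ is regular, and the required vanishings follow.

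In case (6), Sequence \eqref{seqNull} shows that $\cG(1)$ is globally generated and that $h^1\big(\p3,\cG(2t)\big)=0$ for all $t$. We have $h=2\xi-e$, $R^1\sigma_*\cO_F(-te)=0$ and $\sigma_*\cO_F(-te)=\cI_P^t$, where $\cI_P^t:=\cO_{\p3}$ for $t\le0$. Hence
$$
H^1\big(F,(\sigma^*\cG)(th)\big)\cong H^1\big(\p3,\cI_P^t\otimes\cG(2t)\big).
$$
This is zero for $t\le0$. It is zero for $t\ge1$ as well, because the sections of $\cG(1)\otimes\cO_{\p3}(2t-1)$ generate its jets of order $t-1$ at $P$.

All the bundles are initialized. Indeed $\cE(-h)$ visibly has no sections, while $\cE$ has some: by construction in cases (1), (2), and by Inequality \eqref{eSections} in the others.

Finally, suppose that $\cE\cong\cO_F(A)\oplus\cO_F(B)$, with $A-B=a\xi+bf$. Then $\Delta(\cE)\xi=-(a+b)^2$ and $\Delta(\cE)e=-b^2$. In the six cases $\Delta(\cE)\xi$ equals $4,0,3,3,8,4$ respectively, so only case (2) is possible. There $\Delta(\cE)e=-4$, whence $\cE\cong\cO_F(e)\oplus\cO_F(-e)$. The summand $\cO_F(e)$ admits no non--zero map to $\cO_F(-e)$, so it splits Sequence \eqref{seqExt}, a contradiction. This completes the proof of Theorem A. \qed

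\subsection{Stability and moduli}
We now prove Theorem B. In cases (1) and (2), $\cE$ is an extension of $\cI_{Z\vert F}$ by $\cO_F$. Both sheaves are torsion--free of rank $1$ and degree $0$, so $\cE$ is strictly $\mu$--semistable.

In cases (5) and (6), suppose that $\cV:=\cE(-h)$ is not $\mu$--stable. Then it has a subsheaf $\cO_F(A)$ with $\deg(A)\ge0$ and quotient $\cI_{Y\vert F}(-A)$, where $\dim(Y)\le1$. Write $h-A=a\xi+bf$. The sheaf $\cI_{Y\vert F}(h-A)$ is globally generated, so restricting to lines not contained in $Y$ gives $a,b\ge0$. Since $4a+3b\le7$, the class $A$ is one of $h$, $\xi$, $e$, $f$, $0$. All of these are effective, contradicting $h^0\big(F,\cV\big)=0$.

The stable rank $2$ bundles on $\p2$ with $(c_1,c_2)=(0,2)$, and the null--correlation bundles on $\p3$, have moduli spaces which are smooth, irreducible and rational of dimension $5$ (see \cite{OSS}, Section II.4, and \cite{Ba}). Pulling back and twisting by $h$ maps each of them to the moduli space of stable bundles on $F$. Since $R\pi_*\cO_F\cong\cO_{\p2}$ and $R\sigma_*\cO_F\cong\cO_{\p3}$, pull--back is fully faithful and preserves all $\Ext$ groups. The map is therefore injective and identifies tangent and obstruction spaces, so it is \'etale (see \cite{HL}, Section 4.5). Thus it is an open immersion. By Theorem A its image consists exactly of the bundles in case (5), respectively (6). \qed

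\end{document}
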